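\documentclass[10pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ts}{\theta^{\ast}}
\newcommand{\Fs}{F^{\ast}}
\newcommand{\wth}{\widehat{\theta}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}

\title{Byzantine Agents Cost No Fisher Information: Cumulatively Efficient Distributed Estimation With Exponential Family Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
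\maketitle

\begin{abstract}
The paper studies sequential parameter estimation over a network with exponential family observations, in which an unknown set of agents is Byzantine and may send arbitrary messages. The benchmark for an honest agent is an oracle that knows the Byzantine set and computes the maximum likelihood estimate from all the honest data that can reach the agent. The squared error of this oracle, accumulated up to time $t$, grows like $\log t$ times the trace of the inverse Fisher information. It is shown that whenever consistent estimation is possible at all, a distributed estimator exists whose accumulated squared error exceeds that of the oracle by only $O((\log\log t)^3)$, almost surely and against omniscient adversaries. Its time-averaged error covariance is also asymptotically at most the inverse Fisher information. A necessary and sufficient condition on the graph and the sensing model is given. If each agent can identify the parameter from its own data, any number of Byzantine agents is tolerated, and the covariance bound is attained by exchanging only estimates. Two converses show that the bound cannot be lowered and that the averaging over time cannot be removed. The analysis rests on a regret bound for least squares with labels that are revised in hindsight.
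\end{abstract}

\begin{IEEEkeywords}
Distributed estimation, exponential family, asymptotic efficiency, Byzantine agents, online regression.
\end{IEEEkeywords}

\section{Introduction}
\subsection{Motivation}

Consider $N$ agents that observe independent data streams governed by a common vector parameter and communicate over a sparse, unreliable network. Kar and Moura~\cite{KM} showed that, for exponential families, such a network loses nothing to a fusion center. If the agents are jointly observable and the mean network is connected, a consensus + innovations recursion gives every agent the centralized Cram\'er--Rao covariance. That recursion trusts every message.

Estimators that tolerate corrupted agents usually trim or saturate what they receive. They retain consistency, and sometimes the order of the error, but they give up the Cram\'er--Rao constant. The loss appears to be inherent. An agent that shifts its data by one standard error cannot be recognized, and $f$ such agents can bias an estimate of a mean by an amount of order $f/(N\sqrt t)$~\cite{Yin}. For $f\gg\sqrt N$ this is far above the centralized error $1/\sqrt{Nt}$.

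We show that this loss comes from judging an estimator at a single time. A sequential estimator is in use at all times, and a classical measure of its quality is the accumulated squared error~\cite{Rissanen,Wei}. For an efficient estimator with Fisher information $I$ per sample, this is asymptotic to $\tr(I^{-1})\log t$. A bias that is hidden at time $s$ can be seen at time $100s$, when the parameter is known ten times more accurately. Each agent can therefore audit its neighbors' past messages. This leads to the following results.

\noindent{\bf Efficiency under resilient observability}: Suppose that every agent remains connected to an observable set of agents after the removal of any two sets of other agents that might be corrupted. Then each honest agent can match an oracle that knows the corrupted set, with an excess accumulated error of $O((\log\log t)^3)$. If the condition fails, even consistency is impossible. So there is no regime in which Byzantine agents permit consistency but prevent efficiency in this sense.

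\noindent{\bf A local refinement step}: The efficiency comes from a recursive least squares step that is added to any resilient estimator with a nearly root-$t$ rate. The step uses only the agent's own model and its neighbors' estimates. It needs no knowledge of the graph, of the other agents' Fisher information, or of the number of adversaries. If the agents are locally observable, their own data supply the preliminary estimator, and any number of adversaries is tolerated.

\noindent{\bf Optimality and the role of time averaging}: No estimator improves on the oracle's leading term, except on a Lebesgue null set of parameters. Moreover, if an estimator is efficient in the usual fixed-time sense when nobody deviates, then a single adversary can make its normalized error diverge along a sequence of times.

\noindent{\bf A closer look at existing approaches}: Resilient consensus + innovations estimators were developed by Chen, Kar and Moura~\cite{CKM18,CKM19}, and Byzantine-resilient observers in~\cite{MS,SS}. These works give consistency or error bounds under sufficient conditions. Our necessary and sufficient condition combines sparse observability~\cite{FTD} with Dolev's connectivity condition~\cite{Dolev}, and its necessity follows from a standard simulation argument~\cite{FLM}. With a fusion center, order-optimal fixed-time rates are known~\cite{Yin}, and the efficiency of median aggregation can be brought close to one~\cite{Tu}. The tension between security and efficiency in hypothesis testing is analyzed in~\cite{RYM}. Recent work on asymptotic covariances treats heavy-tailed noise~\cite{BJKV} and one-bit communication~\cite{LKSZ}, without adversaries.

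Closest in spirit is the online robust mean estimation of Kane, Diakonikolas, Xiao and Liu~\cite{KDXL}. For a fusion center with homogeneous sensors, they show that the accumulated effect of a fixed set of malicious sensors depends only weakly on the horizon. Their guarantees hold up to constant factors. To the best of our knowledge, the exact Fisher information bound has not previously been attained in the presence of Byzantine agents.

The proofs borrow several ideas. Scoring untrusted inputs on trusted data appears in~\cite{Zeno}, and cumulative oracle inequalities are standard in forecast combination~\cite{Yang}. The potential argument for online ridge regression is that of~\cite{Vovk,AW}. That agreement among locally optimal estimators aggregates information is known for Gaussian Bayesian agents~\cite{DVZ,MOT} and for learning agents~\cite{Collina}. Our preliminary estimator uses a selection rule of the type in~\cite{LGV}, and our lower bound follows the method of~\cite{Rissanen,PP}. The new difficulty is that an agent never sees the quantity it is trying to predict, and may have no trusted data that identify it.

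Section~\ref{sec:model} formulates the model. Section~\ref{sec:est} presents the estimator and the main results. Section~\ref{sec:generic} proves the regret bound on which the analysis rests, and Section~\ref{sec:proofs} proves the main results. Section~\ref{sec:disc} discusses complexity and limitations, and Section~\ref{sec:concl} concludes. Two supporting proofs are given in the appendices.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm. The identity matrix is $\Id$, and $A\preceq B$ means that $B-A$ is positive semidefinite. The Euclidean projection onto a closed convex set $B$ is $\Pi_B$. Order symbols are understood pathwise. Their constants may be random and may depend on the network and the model, but not on time.

Time $t=0,1,\dots$ is divided into \emph{stages}. Stage $k$ consists of the $\omega_k=2k+1$ times $k^2\le t<(k+1)^2$. Quantities indexed by stage carry square brackets. Throughout,
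\[
r_k=\log\log(k+15).
\]

\section{Multi-Agent Sensing Model}\label{sec:model}
\subsection{Sensing, Network and Adversary}
The set of agents is $V=\{1,\dots,N\}$. The unknown parameter $\ts$ lies in the interior of a known compact convex set $\Theta\subset\R^M$.

\begin{assumption}\label{ass:sens}
Agent $n$ observes $y_n(0),y_n(1),\dots$ with density $\exp(\theta^\top g_n(y)-\psi_n(\theta))$ at $\theta=\ts$, relative to a $\sigma$-finite measure. The function $\psi_n$ is finite on a neighborhood of $\Theta$. The observations are independent over agents and times. Agent $n$ knows $g_n$ and $\psi_n$, but not the models of the other agents.
\end{assumption}

The function $\psi_n$ is smooth, and $g_n(y_n(t))$ has all moments. Its mean is $h_n(\theta)=\nabla\psi_n(\theta)$, and its covariance is the Fisher information $I_n(\theta)=\nabla^2\psi_n(\theta)$~\cite{Brown}. The null space of $I_n(\theta)$ consists of the vectors $v$ for which $v^\top g_n$ is a.s.\ constant, so it does not depend on $\theta$. For $S\subseteq V$ put $I_S=\sum_{m\in S}I_m$, and call $S$ \emph{observable} if $I_S$ is positive definite. When the argument of a Fisher matrix is omitted, it is $\ts$.

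\begin{assumption}\label{ass:net}
Agents exchange messages over the links of an undirected graph $G$. Agent $n$ knows its set $\Omega_n$ of neighbors and can tell which neighbor sent a message. At each time a random set of links is active. This process is independent of the observations, and its law does not involve $\ts$. Almost surely, every link is active at least once in every sufficiently late stage.
\end{assumption}

By the Borel--Cantelli lemma, the i.i.d.\ random networks of~\cite{KM} satisfy this assumption, with $G$ the graph of links that have positive probability.

\begin{assumption}\label{ass:adv}
A known nonempty family $\FF$ of subsets of $V$, closed under taking subsets, contains the unknown set $\Fs$ of Byzantine agents. These agents send arbitrary messages, possibly different ones to different neighbors. Their messages may depend on $\ts$ and on all observations and messages, including future observations. The remaining agents are \emph{honest} and follow the protocol.
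\end{assumption}

The main example is $\FF=\{F:|F|\le f\}$. A protocol may be randomized, and the estimate $x_n(t)$ of agent $n$ may depend only on what the agent has observed and received before time $t$.

For $n\notin D\subseteq V$, let $C_n(D)$ be the connected component of $n$ in the graph obtained by deleting $D$ from $G$. Put $\FF_n=\{F\in\FF:n\notin F\}$.

\begin{definition}\label{def:res}
The network is \emph{resiliently observable} if $C_n(F\cup F')$ is observable for every $n$ and all $F,F'\in\FF_n$.
\end{definition}

For a connected graph and $\FF=\{\emptyset\}$, this is the global observability of~\cite{KM}. For $\FF=\{F:|F|\le f\}$ and a $(2f+1)$-connected graph, it says that any $N-2f$ agents are observable. If $\FF$ contains all subsets of $V$, it says that each agent is observable by itself.

\subsection{Some Preliminaries}
Put
\[
\bar g_n(t)=\frac1t\sum_{s<t}g_n(y_n(s)),\qquad \xi_n(t)=\bar g_n(t)-h_n(\ts).
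\]
For an observable set $S$, let $\wth_S(t)$ be the maximum likelihood estimate over $\Theta$ from the first $t$ observations of all the agents in $S$. Its linearized error is
\[
u_S(t)=I_S^{-1}\sum_{m\in S}\xi_m(t).
\]
The following standard facts are proved in Appendix~\ref{app:prel}.

\begin{proposition}\label{prop:prel}
Almost surely, the following hold.
\begin{itemize}
\item[(1)] $\xi_n(t)=O(\sqrt{\log\log t/t})$, and $\max_{k^2\le t\le(k+1)^2}\|\xi_n(t)-\xi_n(k^2)\|=O(k^{-7/5})$.
\item[(2)] For observable $S$, $\wth_S(t)-\ts=u_S(t)+O(\log\log t/t)$.
\item[(3)] For fixed matrices $B_m$ and $u(t)=\sum_mB_m\xi_m(t)$,
\[
\frac1{\log t}\sum_{s=1}^tu(s)u(s)^\top\longrightarrow\Cov\Big(\sum_mB_mg_m(y_m(0))\Big).
\]
\end{itemize}
Parts (1) and (3) do not require independence across agents.
\end{proposition}

The \emph{oracle} for an honest agent $n$ is $\wth_C$, where $C=C_n(\Fs)$. It uses all the data that can reach $n$ without passing through a Byzantine agent. We compare the accumulated error matrices
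\[
\cS_n(t)=\sum_{s=1}^t(x_n(s)-\ts)(x_n(s)-\ts)^\top,\qquad
\cS^\circ_C(t)=\sum_{s=1}^t(\wth_C(s)-\ts)(\wth_C(s)-\ts)^\top .
\]
By Proposition~\ref{prop:prel},
\begin{equation}\label{eq:qsl}
\cS^\circ_C(t)/\log t\longrightarrow I_C^{-1}\quad\text{a.s.}
\end{equation}
The matrix $\cS_n(t)/\log t$ is the empirical second moment of the normalized errors $\sqrt s\,(x_n(s)-\ts)$, with each scale of time given equal weight.

\begin{definition}
Agent $n$ is \emph{cumulatively efficient} if, almost surely,
\[
\limsup_{t\to\infty}\frac{v^\top\cS_n(t)v}{\log t}\le v^\top I_C^{-1}v\qquad\text{for all }v\in\R^M .
\]
\end{definition}

\section{A Cumulatively Efficient Resilient Estimator}\label{sec:est}
\subsection{Algorithms}
Each agent updates its variables at the times $k^2$, $k\ge1$, and sends them to its neighbors during stage $k$ whenever a link is active. Its estimate is $x_n(t)=x_n[k]$ throughout stage $k$. Initial values are arbitrary points of $\Theta$. There are two parts. The first produces a safe but inefficient \emph{pilot} estimate $p_n[k]\in\Theta$, and the second refines it.

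\noindent{\bf Pilot Estimate Generation}: For each set $D=F\cup F'$ with $F,F'\in\FF_n$, agent $n$ runs a consensus + innovations recursion that ignores the agents in $D$:
\begin{equation}\label{eq:bank}
z^D_n[k+1]=\Pi_\Theta\Big(z^D_n[k]-\beta_k\sum_{l\in\Omega_n\setminus D}\big(z^D_n[k]-z^D_l[k]\big)+\alpha_k\big(\bar g_n(k^2)-h_n(z^D_n[k])\big)\Big).
\end{equation}
Here $\alpha_k=k^{-1/5}$ and $\beta_k=k^{-1/10}$. A missing message is replaced by $z_n^D[k]$. The agent then chooses the hypothesis about $\Fs$ that is least sensitive to further exclusions:
\begin{equation}\label{eq:pilot}
\widehat F\in\operatorname*{argmin}_{F\in\FF_n}\ \max_{F'\in\FF_n}\big\|z_n^{F\cup F'}[k]-z_n^F[k]\big\|,\qquad p_n[k]=z_n^{\widehat F}[k].
\end{equation}

\noindent{\bf Refined Estimate Generation}: Agent $n$ keeps a list of \emph{candidates} $c_1[k],\dots,c_d[k]\in\R^M$. The list always contains $x_l[k-1]$ for $l\in\Omega_n\cup\{n\}$. When~\eqref{eq:bank} is in use, it also contains $z_n^F[k]$ for $F\in\FF_n$. A candidate that is missing, or is farther than $2r_k/k$ from $p_n[k]$, is replaced by $p_n[k]$. The agent computes its innovation
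\[
s_n[k]=\bar g_n(k^2)-h_n(x_n[k-1])
\]
and stacks $c_1[k]-p_n[k],\dots,c_d[k]-p_n[k]$ and $s_n[k]$ into one column vector $\phi_n[k]$. It then sets
\begin{align}
Q_n[k]&=\Id+\sum_{1\le j<k}\omega_j\,\phi_n[j]\phi_n[j]^\top,\label{eq:Q}\\
A_n[k]&=\Big(\sum_{1\le j<k}\omega_j\,\big(p_n[k]-p_n[j]\big)\phi_n[j]^\top\Big)Q_n[k]^{-1},\label{eq:A}\\
x_n[k]&=\Pi_{\mathbb B_n[k]}\big(p_n[k]+A_n[k]\phi_n[k]\big),\label{eq:x}
\end{align}
where $\mathbb B_n[k]=\{x\in\Theta:\|x-p_n[k]\|\le r_k/k\}$.

Update~\eqref{eq:x} combines the neighbors' estimates and the local innovation with learned matrix gains. The gains in~\eqref{eq:A} are those that would have worked best in the past if the \emph{current} pilot were the true parameter.

\subsection{Main Results}
Assumptions~\ref{ass:sens}--\ref{ass:adv} are in force unless stated otherwise.

\begin{theorem}\label{th:main}
The following are equivalent.
\begin{itemize}
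\item[(i)] The network is resiliently observable.
\item[(ii)] Some protocol makes every honest agent consistent in probability, for every $\ts$, every $\Fs\in\FF$ and every Byzantine behavior.
\item[(iii)] Some protocol makes every honest agent strongly consistent and cumulatively efficient, for every $\ts$, every $\Fs\in\FF$ and every Byzantine behavior.
\end{itemize}
Under (i), the protocol~\eqref{eq:bank}--\eqref{eq:x} has the following properties. Almost surely, for every Byzantine behavior and every honest $n$, with $C=C_n(\Fs)$,
\begin{align}
\|x_n(t)-\ts\|&=O\big(t^{-1/2}\log\log t\big),\label{eq:m1}\\
\tr\cS_n(t)&\le\tr\cS_C^\circ(t)+O\big((\log\log t)^3\big),\label{eq:m2}\\
\cS_n(t)&\preceq\cS_C^\circ(t)+O\big((\log t)^{1/2}(\log\log t)^{5/2}\big)\,\Id.\label{eq:m3}
\end{align}
\end{theorem}

The matrix bound~\eqref{eq:m3} does not depend on how the pilot is obtained, and it does not need the candidates $z_n^F$.

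\begin{theorem}\label{th:refine}
Let $n$ be honest and $C=C_n(\Fs)$. Suppose that the agents $m\in C$ run~\eqref{eq:Q}--\eqref{eq:x} with any pilots $p_m[k]\in\Theta$ that satisfy $p_m[k]-\ts=o(r_k/k)$ a.s. Let $B_m$, $m\in C$, be any matrices with $\sum_{m\in C}B_mI_m=\Id$, and put $u(t)=\sum_{m\in C}B_m\xi_m(t)$. Then, almost surely,
\begin{equation}\label{eq:refine}
\cS_n(t)\preceq\sum_{s=1}^tu(s)u(s)^\top+O\big((\log t)^{1/2}(\log\log t)^{5/2}\big)\,\Id .
\end{equation}
This remains true if the observation vectors $(y_1(t),\dots,y_N(t))$ are i.i.d.\ over time but arbitrarily dependent across agents.
\end{theorem}

The choice $B_m=I_C^{-1}$ gives~\eqref{eq:m3}. With dependent observations, the theorem says that the agents do as well as the best linear combination of their likelihood equations, although none of them knows the dependence.

By Proposition~\ref{prop:prel}, the local estimate $\wth_{\{m\}}(k^2)$ is a valid pilot whenever $I_m$ is invertible. This gives the following.

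\begin{corollary}\label{cor:any}
Suppose that each agent is observable by itself, and use the local maximum likelihood estimates as pilots. Then every honest agent is cumulatively efficient, whatever the number and the location of the Byzantine agents. The only messages are the estimates $x_n[k]$.
\end{corollary}

For example, let the graph be complete and let the observations be $\mathcal N(\ts,1)$. If $f\le N-1$ agents are corrupted, every honest agent accumulates squared error at most $(1+o(1))(\log t)/(N-f)$, without knowing $f$.

The next result shows that the oracle's leading term cannot be improved.

\begin{theorem}\label{th:lower}
Let the Byzantine agents stay silent, let $n$ be honest, and let $C=C_n(\Fs)$ be observable. Fix any protocol and any $v\in\R^M$. Then, for Lebesgue-almost every $\ts\in\Theta$,
\[
\liminf_{t\to\infty}\frac{v^\top\cS_n(t)v}{\log t}\ge v^\top I_C^{-1}v\qquad\text{a.s.}
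\]
\end{theorem}

The last result shows that Theorem~\ref{th:main} has no fixed-time counterpart.

\begin{theorem}\label{th:fixed}
Let $V$ be observable. Suppose that a protocol satisfies $\sqrt t\,(x_n(t)-\wth_V(t))\to0$ in probability when no agent is corrupted. Let $m\ne n$ be any agent with $I_m\neq0$. Then $m$, acting alone, has a behavior under which $\sqrt{t_j}\,\|x_n(t_j)-\ts\|\to\infty$ in probability along a deterministic sequence $t_j\to\infty$.
\end{theorem}

The hypothesis holds for every regular estimator that attains the centralized Cram\'er--Rao bound in the absence of attacks~\cite[Lemma~8.14]{vdV}.

\section{A Generic Regression Bound}\label{sec:generic}
The recursion~\eqref{eq:Q}--\eqref{eq:x} is online ridge regression in which the true labels $\ts-p[j]$ are never revealed. At stage $k$ they are all replaced by $p[k]-p[j]$. The following deterministic lemma shows that this replacement costs very little. We drop the agent index.

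\begin{lemma}\label{lem:reg}
Let $p[k]\in\Theta$ satisfy $\|p[k]-\ts\|\le r_k/k$ for all large $k$. Let $\phi[k]=O(r_k/k)$ be any sequence of vectors, and define $x[k]$ by~\eqref{eq:Q}--\eqref{eq:x}. Then there is a constant $c$ such that, for all $J\ge1$ and all matrices $U$,
\begin{equation}\label{eq:reg}
\sum_{k=1}^J\omega_k\|x[k]-\ts\|^2\le\sum_{k=1}^J\omega_k\|p[k]+U\phi[k]-\ts\|^2+\|U\|_F^2+c\,r_J^3 .
\end{equation}
\end{lemma}

\begin{proof}
For large $k$, the set $\mathbb B[k]$ contains $\ts$, and all its points are within $2r_k/k$ of $\ts$. The finitely many other stages contribute a constant to the left side of~\eqref{eq:reg}.

Put $q_k=\omega_k\phi[k]^\top Q[k]^{-1}\phi[k]$. Since $Q[k]\succeq\Id$, we have $q_k=O(r_k^2/k)$, so the $q_k$ are bounded. Also $\det Q[k+1]=(1+q_k)\det Q[k]$ and $\tr Q[J+1]=O(r_J^2\log(J+1))$. Hence
\begin{equation}\label{eq:sumq}
\sum_{k\le J}q_k=O(\log\det Q[J+1])=O(r_J).
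\end{equation}

\emph{Step 1: true labels.} Define
\[
\ell_k(U)=\|U\|_F^2+\sum_{j<k}\omega_j\|p[j]+U\phi[j]-\ts\|^2 .
\]
Let $m_k$ be the minimum of $\ell_k$, so that $m_1=0$. The minimizer $A^\circ[k]$ is given by~\eqref{eq:A} with $\ts$ in place of $p[k]$, and
\[
\ell_k(U)=m_k+\tr\big((U-A^\circ[k])Q[k](U-A^\circ[k])^\top\big).
\]
Adding the $k$th term and minimizing row by row gives
\[
m_{k+1}-m_k=\frac{\omega_k\|p[k]+A^\circ[k]\phi[k]-\ts\|^2}{1+q_k}.
\]
Let $x^\circ[k]=\Pi_{\mathbb B[k]}(p[k]+A^\circ[k]\phi[k])$. For large $k$, this projection does not increase the distance to $\ts$. Therefore
\[
\omega_k\|x^\circ[k]-\ts\|^2\le m_{k+1}-m_k+q_k\omega_k\|x^\circ[k]-\ts\|^2= m_{k+1}-m_k+O(r_k^4/k^2).
\]
The error terms are summable, and $m_{J+1}\le\ell_{J+1}(U)$ for every $U$. So~\eqref{eq:reg} holds for $x^\circ$, with a constant in place of $c\,r_J^3$.

\emph{Step 2: revised labels.} By~\eqref{eq:A},
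\[
(A[k]-A^\circ[k])\phi[k]=(p[k]-\ts)\sum_{j<k}\omega_j\,\phi[j]^\top Q[k]^{-1}\phi[k].
\]
Since $Q[k]\succeq Q[j]$, the Cauchy--Schwarz inequality gives
\[
|\phi[j]^\top Q[k]^{-1}\phi[k]|\le\sqrt{\frac{q_jq_k}{\omega_j\omega_k}} .
\]
Projections are nonexpansive, and $\sqrt{\omega_j\omega_k}\le3k$ for $j<k$. Thus, for large $k$,
\[
\omega_k\Big|\|x[k]-\ts\|^2-\|x^\circ[k]-\ts\|^2\Big|
\le\omega_k\frac{4r_k}{k}\,\|x[k]-x^\circ[k]\|
\le12r_k^2\sqrt{q_k}\cdot\frac1k\sum_{j<k}\sqrt{q_j}.
\]
Hardy's inequality states that $\sum_{k\le J}\big(k^{-1}\sum_{j\le k}a_j\big)^2\le4\sum_{k\le J}a_k^2$ for nonnegative $a_k$. Apply it with $a_k=\sqrt{q_k}$ and use Cauchy--Schwarz. The right sides above then sum, over $k\le J$, to at most $24r_J^2\sum_{k\le J}q_k$. By~\eqref{eq:sumq}, this is $O(r_J^3)$.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}
We work on the probability-one event on which Proposition~\ref{prop:prel} and the link condition of Assumption~\ref{ass:net} hold. This event does not depend on the Byzantine messages.

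We use one elementary fact repeatedly. If $a[k]$ and $b[k]$ are $O(r_k/k)$ and $a[k]-b[k]=O(k^{-13/12})$, then
\begin{equation}\label{eq:swap}
\sum_{k\le J}\omega_k\big(a[k]a[k]^\top-b[k]b[k]^\top\big)=O(1),
\end{equation}
because $\sum_kr_kk^{-13/12}<\infty$. The same estimate and Proposition~\ref{prop:prel} let us pass between sums over times and sums over stages. With $J=\lfloor\sqrt t\rfloor$, for $u$ as in Proposition~\ref{prop:prel}(3) and for observable $C$,
\begin{equation}\label{eq:conv}
\sum_{s=1}^tu(s)u(s)^\top=\sum_{k=1}^J\omega_ku(k^2)u(k^2)^\top+O(1),\qquad
\cS_C^\circ(t)=\sum_{s=1}^tu_C(s)u_C(s)^\top+O(1).
\end{equation}

\subsection{Proof of Theorem~\ref{th:refine}}
\begin{proof}
Fix $J$. For sequences $a$ and $b$ put
\[
\langle a,b\rangle_J=\sum_{k=1}^J\omega_ka[k]^\top b[k],\qquad |a|_J^2=\langle a,a\rangle_J .
\]
Let $R=r_J^3$ and $\Lambda=r_J^2\log J$. Any sequence $a[k]=O(r_k/k)$ has $|a|_J^2=O(\Lambda)$. For $m\in C$ define the delayed error $e_m[k]=x_m[k-1]-\ts$.

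By~\eqref{eq:x} and the hypothesis on the pilots, $\|x_m[k]-\ts\|\le(1+o(1))r_k/k$. This has two consequences. First, a candidate $x_l[k-1]$ sent by an honest agent $l$ to $m\in C$ is eventually never replaced. Second, Taylor's theorem gives
\begin{equation}\label{eq:score}
s_m[k]=\xi_m(k^2)-I_me_m[k]+O(r_k^2/k^2).
\end{equation}
In particular $\phi_m[k]=O(r_k/k)$, whatever the Byzantine agents send, and Lemma~\ref{lem:reg} applies at every $m\in C$.

Since $\omega_{k+1}-\omega_k=2$ and $\sum_kr_k^2/k^2<\infty$, a shift by one stage is harmless:
\begin{equation}\label{eq:shift}
\sum_{k=1}^J\omega_ke_m[k]e_m[k]^\top=\sum_{k=1}^J\omega_k(x_m[k]-\ts)(x_m[k]-\ts)^\top+O(1).
\end{equation}
Hence, uniformly over $U$ in any bounded set,
\begin{equation}\label{eq:nr}
|e_m|_J^2\le|p_m+U\phi_m-\ts|_J^2+O(R).
\end{equation}

\emph{Step 1: honest agents agree.} Let $m,l\in C$ be neighbors. Each has a fixed $U$ for which $p+U\phi$ equals $\frac12(x_m[k-1]+x_l[k-1])$ for all large $k$. Adding~\eqref{eq:nr} at $m$ and at $l$ gives
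\[
|e_m|_J^2+|e_l|_J^2\le\tfrac12|e_m+e_l|_J^2+O(R).
\]
By the parallelogram law, $|e_m-e_l|_J^2=O(R)$. Write $e=e_n$. Since $C$ is connected,
\begin{equation}\label{eq:agree}
|e_m-e|_J^2=O(R)\qquad\text{for all }m\in C.
\end{equation}

\emph{Step 2: each error is nearly orthogonal to the local innovation.} Let $\|B\|_F\le1$ and $|\lambda|\le1$. Choose $U$ so that $p_m+U\phi_m$ equals $x_m[k-1]+\lambda Bs_m[k]$ for all large $k$. Then~\eqref{eq:nr} gives
\[
0\le2\lambda\langle e_m,Bs_m\rangle_J+O(\lambda^2\Lambda)+O(R).
\]
For large $J$ we may take $\lambda=\pm\sqrt{R/\Lambda}$. Letting $B$ range over the matrices with a single entry equal to one, we get
\begin{equation}\label{eq:orth}
\sum_{k=1}^J\omega_k\,e_m[k]s_m[k]^\top=O(\sqrt{R\Lambda}).
\end{equation}

\emph{Step 3: the local relations combine.} Insert~\eqref{eq:score} into~\eqref{eq:orth}. The Taylor remainder contributes $O(1)$. By~\eqref{eq:agree} and Cauchy--Schwarz, replacing $e_m$ by $e$ changes the sum by $O(\sqrt{R\Lambda})$. Therefore
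\[
\sum_{k=1}^J\omega_k\,e[k]\big(\xi_m(k^2)-I_me[k]\big)^\top=O(\sqrt{R\Lambda})\qquad\text{for all }m\in C.
\]
Multiply on the right by $B_m^\top$ and sum over $m$. With $w[k]=u(k^2)-e[k]$, the identity $\sum_mB_mI_m=\Id$ gives $\sum_k\omega_ke[k]w[k]^\top=O(\sqrt{R\Lambda})$. Expanding $u(k^2)=e[k]+w[k]$ now yields
\[
\sum_{k=1}^J\omega_ku(k^2)u(k^2)^\top=\sum_{k=1}^J\omega_ke[k]e[k]^\top+\sum_{k=1}^J\omega_kw[k]w[k]^\top+O(\sqrt{R\Lambda}).
\]
The sum involving $w$ is positive semidefinite. Take $J=\lfloor\sqrt t\rfloor$. Then~\eqref{eq:conv} and~\eqref{eq:shift} give~\eqref{eq:refine}. Independence across agents was not used.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
The recursions~\eqref{eq:bank} that exclude all the Byzantine agents behave as in a fault-free network. The following lemma is proved in Appendix~\ref{app:bank}.

\begin{lemma}\label{lem:bank}
Let $n$ be honest and $D=\Fs\cup F'$ with $F'\in\FF_n$. If $S=C_n(D)$ is observable, then
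\[
z_n^D[k]=\ts+u_S(k^2)+O(k^{-13/12}).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{(i) implies (iii) and~\eqref{eq:m1}--\eqref{eq:m3}.} Fix an honest agent $n$, and put
\[
\varepsilon_k=\max_{F'\in\FF_n}\|z_n^{\Fs\cup F'}[k]-\ts\| .
\]
By (i), Lemma~\ref{lem:bank} and Proposition~\ref{prop:prel}, we have $\varepsilon_k=O(\sqrt{r_k}/k)$.

Since $\emptyset\in\FF_n$, the objective in~\eqref{eq:pilot} is at most $2\varepsilon_k$ at $F=\Fs$. It is therefore at most $2\varepsilon_k$ at $\widehat F$. Taking $F'=\Fs$ in the objective at $\widehat F$ gives
\[
\|p_n[k]-\ts\|\le\|z_n^{\widehat F}[k]-z_n^{\widehat F\cup\Fs}[k]\|+\|z_n^{\widehat F\cup\Fs}[k]-\ts\|\le3\varepsilon_k=o(r_k/k).
\]
With~\eqref{eq:x}, this proves~\eqref{eq:m1}.

The same bound holds at every honest agent. So Theorem~\ref{th:refine} applies with $B_m=I_C^{-1}$, and together with~\eqref{eq:conv} it gives~\eqref{eq:m3}. Cumulative efficiency follows from~\eqref{eq:qsl}.

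The candidate $z_n^{\Fs}[k]$ is within $4\varepsilon_k$ of the pilot, so it is eventually never replaced. Apply Lemma~\ref{lem:reg} with the matrix $U$ that selects this candidate. Then use Lemma~\ref{lem:bank} with $F'=\emptyset$, and~\eqref{eq:swap}. We obtain
\[
\sum_{k=1}^J\omega_k\|x_n[k]-\ts\|^2\le\sum_{k=1}^J\omega_k\|u_C(k^2)\|^2+O(r_J^3).
\]
By~\eqref{eq:conv}, this is~\eqref{eq:m2}.

\emph{(iii) implies (ii).} This is immediate.

\emph{(ii) implies (i).} Suppose that $S=C_n(F\cup F')$ is not observable, where $F,F'\in\FF_n$. As $\FF$ is closed under subsets, we may assume that $F$ and $F'$ are disjoint. Choose distinct interior points $\theta,\theta'$ of $\Theta$ whose difference lies in the null space of $I_S$. The observations in $S$ have the same law under both. Let $W=V\setminus(S\cup F\cup F')$. There is no link between $S$ and $W$.

Given a protocol, build a virtual system with one copy of $S\cup F\cup F'$ and two copies $W_0,W_1$ of $W$. All copies follow the protocol and use the same link activations. The agents in $F'\cup W_0$ have data drawn under $\theta$, those in $F\cup W_1$ have data drawn under $\theta'$, and those in $S$ have data with the common law. A message from $F\cup F'$ to an agent of $W$ is delivered to both of its copies. Messages sent from $W_0$ are delivered only within $W_0\cup F'$, and those sent from $W_1$ only within $W_1\cup F$.

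Then $S\cup F'\cup W_0$ performs an honest execution under $\theta$, in which $F$ is Byzantine and simulates the rest of the virtual system. In the same way, $S\cup F\cup W_1$ performs an honest execution under $\theta'$, in which $F'$ is Byzantine. The estimate $x_n(t)$ is the same in both executions. It cannot converge in probability to both $\theta$ and $\theta'$, so (ii) fails.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}
\begin{proof}
Assume $v\ne0$. Condition on the link activations and on the randomization of the protocol. Then $x_n(s)$ is a function of the observations of $C$ before time $s$. These observations form an exponential family with statistic $g=\sum_{m\in C}g_m$ and log-partition function $\Psi=\sum_{m\in C}\psi_m$. The function $\Psi$ is strongly convex on $\Theta$, with some modulus $\mu>0$. Write $\wth=\wth_C$, $\xi=\sum_{m\in C}\xi_m$ and $\|w\|_I^2=w^\top I_Cw$.

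\emph{Step 1: an auxiliary estimator.} Define
\[
a(\theta)=\frac{I_C(\theta)^{-1}v}{v^\top I_C(\theta)^{-1}v}.
\]
For $s\ge1$, let $d_s$ be $v^\top(x_n(s)-\wth(s))$ truncated to the interval $[-s^{-1/4},s^{-1/4}]$, and put
\[
\eta_s=\Pi_\Theta\big(\wth(s)+d_s\,a(\wth(s))\big).
\]
Let $\eta_0\in\Theta$ be arbitrary. For interior $\ts$, Proposition~\ref{prop:prel} shows that a.s.\ $\eta_s\to\ts$ and the projection is eventually inactive. Also, $v^\top(\ts-\wth(s))$ eventually lies in the truncation interval, and $v^\top a(\theta)=1$. Hence, for large $s$,
\begin{equation}\label{eq:trunc}
|v^\top(\eta_s-\ts)|\le|v^\top(x_n(s)-\ts)| .
\end{equation}

\emph{Step 2: a lower bound on its total error.} Let $L_t(\theta)$ be the likelihood of the first $t$ observations of $C$, and let $\bar L_t$ be its average over the uniform distribution on $\Theta$. Let $L_t^\eta$ be the product over $s<t$ of the densities of the time-$s$ observations, each evaluated at the parameter $\eta_s$.

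Under the mixture law, $L_t^\eta/\bar L_t$ is a nonnegative martingale, so it is a.s.\ bounded. It is therefore a.s.\ bounded under almost every $\ts$. Fix such an interior $\ts$. Strong convexity gives
\[
\frac{\bar L_t}{L_t(\ts)}\le\frac1{\operatorname{vol}\Theta}\int_{\R^M}e^{t\,w^\top\xi(t)-t\mu\|w\|^2/2}\,dw=O\big(t^{-M/2}e^{t\|\xi(t)\|^2/(2\mu)}\big).
\]
Consequently,
\begin{equation}\label{eq:ris}
\log\frac{L_t^\eta}{L_t(\ts)}\le-\frac M2\log t+O(\log\log t).
\end{equation}
On the other hand, let $\zeta_s$ be the time-$s$ value of $g$ minus $\nabla\Psi(\ts)$. The left side of~\eqref{eq:ris} equals
\[
\sum_{s<t}(\eta_s-\ts)^\top\zeta_s-\sum_{s<t}\Big(\Psi(\eta_s)-\Psi(\ts)-\nabla\Psi(\ts)^\top(\eta_s-\ts)\Big).
\]
Put $T_t=\sum_{s<t}\|\eta_s-\ts\|_I^2$. The first sum is a square-integrable martingale with predictable variation $T_t$. By the martingale strong law, it is $o(T_t)+O(1)$ a.s. The second sum is $(\frac12+o(1))T_t+O(1)$, because $\eta_s\to\ts$. So~\eqref{eq:ris} implies
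\begin{equation}\label{eq:T}
T_t\ge(M-o(1))\log t .
\end{equation}

\emph{Step 3: isolating the direction $v$.} Let $\sigma^2=v^\top I_C^{-1}v$ and $P=\Id-a(\ts)v^\top$. Then $Pa(\ts)=0$, and for every $w$,
\[
\|w\|_I^2=(v^\top w)^2/\sigma^2+\|Pw\|_I^2 .
\]
Since $a$ is smooth,
\[
P(\eta_s-\ts)=P(\wth(s)-\ts)+O\big(s^{-1/4}\|\wth(s)-\ts\|\big).
\]
By~\eqref{eq:qsl}, the sum $\sum_{s<t}\|P(\eta_s-\ts)\|_I^2$ is therefore $(M-1+o(1))\log t$. Subtracting it from~\eqref{eq:T} gives
\[
\sum_{s<t}\big(v^\top(\eta_s-\ts)\big)^2\ge(\sigma^2-o(1))\log t .
\]
The theorem now follows from~\eqref{eq:trunc}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:fixed}}
\begin{proof}
Choose $v$ with $I_mv\ne0$, and put $b=I_V^{-1}I_mv\neq0$. Agent $m$ follows the protocol but feeds it fabricated observations. At the times $t_{j-1}\le s<t_j$, it draws them independently with parameter $\ts+jv/\sqrt{t_j}$. We set $t_0=0$ and choose the $t_j$ inductively, always so large that $\ts+2jv/\sqrt{t_j}\in\Theta$.

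Suppose that $t_1,\dots,t_{j-1}$ are fixed. Let $\mathbb P$ be the law without an attack, and let $\mathbb Q_t$ be the law up to time $t$ if we set $t_j=t$. With $\delta=jv/\sqrt t$, the second moment of $d\mathbb Q_t/d\mathbb P$ is a constant independent of $t$ times
\[
\exp\Big((t-t_{j-1})\big(\psi_m(\ts+2\delta)-2\psi_m(\ts+\delta)+\psi_m(\ts)\big)\Big).
\]
This is bounded as $t\to\infty$. By the hypothesis and Proposition~\ref{prop:prel}(2), $\sqrt t\,(x_n(t)-\ts-u_V(t))\to0$ in $\mathbb P$-probability. By Cauchy--Schwarz, the same holds in $\mathbb Q_t$-probability, with $u_V$ computed from the fabricated data.

Under $\mathbb Q_t$, the mean of $\sqrt t\,u_V(t)$ tends to $jb$ and its covariance tends to $I_V^{-1}$. By Chebyshev's inequality, we can choose $t_j$ so large that
\[
\sqrt{t_j}\,\|x_n(t_j)-\ts\|\ge j\|b\|/2
\]
with probability at least $1-c/j^2$, where $c$ does not depend on $j$. Later choices do not affect $x_n(t_j)$.
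\end{proof}

\section{Comparisons, Complexity and Trade-Offs}\label{sec:disc}
The estimator of~\cite{KM} computes its optimal gains from the model, by running consensus on $M\times M$ Fisher matrices. An adversary can falsify both these matrices and the data they describe. The gains~\eqref{eq:A} are fitted to past performance instead, so no claim made by a neighbor has to be believed. The procedure never decides who is Byzantine. It may keep using a corrupted neighbor whose messages have been useful.

The refinement step is recursive. Agent $n$ needs only the running sums of $\omega_j\phi_n[j]\phi_n[j]^\top$, $\omega_j\phi_n[j]$ and $\omega_jp_n[j]\phi_n[j]^\top$. With the minimal list of candidates, $\phi_n$ has dimension $M(|\Omega_n|+2)$, and about $\sqrt t$ distinct vectors cross each link by time $t$. The general pilot is more expensive: for $\FF=\{F:|F|\le f\}$ it runs $O(N^{2f})$ copies of~\eqref{eq:bank}. Theorem~\ref{th:refine} allows any cheaper pilot with the required rate to be substituted. In that case we obtain~\eqref{eq:m3}, but not the sharper remainder in~\eqref{eq:m2}.

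The results have three limitations. First, they are asymptotic in $\log t$ for a fixed network, and we have not controlled the dependence of the constants on $N$ and $M$. Second, the guarantee is cumulative. Theorem~\ref{th:fixed} shows that a fixed-time guarantee is impossible under attack, but we also do not claim a fixed-time central limit theorem for~\eqref{eq:x} in the absence of attacks. Third, unlike~\cite{KM}, we assume a known compact parameter set. On the other hand, no growth condition on the functions $h_n$ is needed.

\section{Conclusions}\label{sec:concl}
For exponential family observations, we have determined exactly when a network with Byzantine agents can estimate consistently. Whenever it can, each honest agent can attain the full Fisher information of the honest agents connected to it, in the time-averaged sense. Over an entire run, the adversaries add at most $O((\log\log t)^3)$ to an accumulated squared error that grows like $\log t$.

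Two questions remain open. One is the smallest possible excess over the oracle, as a function of $t$, $N$ and $\FF$. The other is to determine the classes of resiliently observable networks for which a pilot with the required rate can be computed in time polynomial in $N$.

\appendices
\section{Proof of Proposition~\ref{prop:prel}}\label{app:prel}
\begin{proof}
(1) The first bound is the law of the iterated logarithm. For the second, note that $t\,\xi_n(t)$ is a centered random walk. By Doob's inequality with twelfth moments, the probability that it moves by more than $k^{3/5}$ between the times $k^2$ and $(k+1)^2$ is $O(k^6/k^{36/5})$. This is summable. By the Borel--Cantelli lemma, for $t$ in that range,
\[
\xi_n(t)-\xi_n(k^2)=O(k^{3/5}/k^2)+O(\|\xi_n(k^2)\|/k)=O(k^{-7/5}).
\]

(2) The estimate $\wth_S(t)$ minimizes the strongly convex function $\sum_{m\in S}(\psi_m(\theta)-\theta^\top\bar g_m(t))$ over $\Theta$. The gradient of this function at $\ts$ is $-\sum_{m\in S}\xi_m(t)$. Hence $\wth_S(t)-\ts=O(\sqrt{\log\log t/t})$. The estimate is therefore eventually interior and solves $\sum_{m\in S}h_m(\theta)=\sum_{m\in S}\bar g_m(t)$. A Taylor expansion gives the claim.

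(3) By polarization, it suffices to treat a scalar centered random walk $X_s$ whose steps have variance $\sigma^2$ and a finite fourth moment. Put $Y_t=\sum_{s\le t}X_s^2/s^2$. Its mean is $\sigma^2\log t+O(1)$. For $s\le s'$ we have
\[
\Cov(X_s^2,X_{s'}^2)=\operatorname{Var}(X_s^2)=O(s^2),
\]
so $\operatorname{Var}Y_t=O(\log t)$. Chebyshev's inequality and the Borel--Cantelli lemma give $Y_t/\log t\to\sigma^2$ a.s.\ along $t=\lceil e^{j^2}\rceil$. Since $Y_t$ is nondecreasing, the limit holds along all $t$.
\end{proof}

\section{Proof of Lemma~\ref{lem:bank}}\label{app:bank}
\begin{proof}
The agents in $S$ are honest, and in recursion $D$ they listen only to each other. Stack their variables into $z[k]\in\Theta^S$. Let $\cL$ be the Kronecker product of the Laplacian of $G$ restricted to $S$ with the $M\times M$ identity. Put $H(z)=(h_m(z_m))_{m\in S}$ and $\lambda_k=\beta_k/\alpha_k=k^{1/10}$. For large $k$ no message is missing, and
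\[
z[k+1]=\Pi_{\Theta^S}\big(z[k]-\alpha_k\Phi_k(z[k])\big),\qquad
\Phi_k(z)=\lambda_k\cL z+H(z)-(\bar g_m(k^2))_{m\in S}.
\]

The matrix $\cL+\operatorname{diag}(I_m(z_m))$ is positive definite on $\Theta^S$. Indeed, a null vector must have equal blocks, because $S$ is connected. The common block must then lie in the null space of every $I_m$, and so it is zero by observability. By compactness, the eigenvalues of the symmetric Jacobian of $\Phi_k$ lie in $[\mu,c\lambda_k]$ for constants $\mu,c>0$. Since $\alpha_k\lambda_k\to0$, the map $z\mapsto z-\alpha_k\Phi_k(z)$ is Lipschitz on the convex set $\Theta^S$ with constant $1-\mu\alpha_k$, for large $k$.

Let $w[k]$ have blocks $\xi_m(k^2)-I_mu_S(k^2)$. They sum to zero, so $w[k]$ lies in the range of $\cL$. With $\cL^+$ the pseudoinverse, define
\[
\tilde z[k]=\big(\ts+u_S(k^2)\big)_{m\in S}+\lambda_k^{-1}\cL^+w[k].
\]
This point lies in $\Theta^S$ for large $k$, and $\lambda_k\cL\tilde z[k]=w[k]$. A Taylor expansion of $H$ and Proposition~\ref{prop:prel}(1) give
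\[
\Phi_k(\tilde z[k])=O(r_kk^{-11/10}),\qquad \tilde z[k+1]-\tilde z[k]=O(k^{-7/5}).
\]
Therefore $a_k=\|z[k]-\tilde z[k]\|$ satisfies, for large $k$ and some constant $c'$,
\[
a_{k+1}\le(1-\mu\alpha_k)a_k+c'\alpha_kk^{-13/12}.
\]
We have $(k+1)^{-13/12}\ge(1-2/k)k^{-13/12}$ and $1/k=o(\alpha_k)$. Induction therefore gives $a_k=O(k^{-13/12})$. The term $\lambda_k^{-1}\cL^+w[k]$ is $O(r_kk^{-11/10})$, which completes the proof.
\end{proof}

\end{document}
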